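\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of uniqueness for a phaseless inverse scattering problem for the generalized 3-D Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klibanov proved that the modulus of the wave field near a point source, known on an interval of wave numbers, determines the phase, and that such data for all sources on a surface determine the dielectric constant. We give an elementary proof of both statements under a weaker hypothesis. The first follows from one Schwarz reflection at $k=\infty$, and the second from one Taylor coefficient at $k=0$.
\end{abstract}

\textbf{Keywords}: phaseless data, Helmholtz equation, Schwarz reflection, uniqueness

\textbf{2020 Mathematics Subject Classification}: 35R30

\section{Introduction}

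A detector of light or X-rays records the intensity of a wave but not its phase. Klibanov \cite{K} showed that nothing is lost if the intensity is recorded near point sources surrounding the scatterer. Our purpose is to simplify the proof of his theorem.

Let $\Omega$ and $G$ be bounded domains in $\mathbb R^3$ with $\overline\Omega\subset G$, and put $S=\partial G$. Fix a positive number $\omega$ smaller than the shortest distance from $S$ to $\Omega$. Then the balls $B_\omega(y)=\{x:|x-y|<\omega\}$, $y\in S$, do not meet $\overline\Omega$, as in \cite{K}. The dielectric constant $c$ satisfies
\begin{equation}\label{c}
c=1+\beta\in C^{15}(\mathbb R^3),\qquad \beta\ge0,\qquad \beta=0\ \text{ outside }\Omega .
\end{equation}
Geodesics always refer to the complete metric $\sqrt{c(x)}\,|dx|$.

\medskip
\textbf{Assumption}. \emph{The closed $\omega$-neighborhood of $G$ lies in an open ball $B$ such that any two points of $B$ are joined by exactly one geodesic.}
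\medskip

In \cite{K} this is required of any two points of $\mathbb R^3$, which is a stronger hypothesis. In fact, the Remark at the end of the paper shows that it forces $c\equiv1$. Our proof makes no use of that degeneracy. The Assumption above holds, for example, whenever $\beta$ is small in $C^2$: a geodesic leaving $B$ never returns, and on bounded sets the exponential maps are then $C^1$-close to translations.

For a source $y\in S$ and a wave number $k>0$, the field $u(x,y,k)$ solves
\begin{equation}\label{H}
\Delta u+k^2c(x)u=-\delta(x-y),\qquad
\partial_ru-iku=o(r^{-1})\ \text{ as } r=|x-y|\to\infty .
\end{equation}
For $c\equiv1$ it equals $u_0(x,y,k)=e^{ik|x-y|}/(4\pi|x-y|)$. Fix an interval $(a,b)\subset(0,\infty)$.

\medskip
\textbf{Phaseless Inverse Scattering Problem (PISP)}. Find $c$, given $|u(x,y,k)|$ for all $y\in S$, $x\in B_\omega(y)\setminus\{y\}$ and $k\in(a,b)$.

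\medskip
\textbf{Theorem 1}. \emph{Let $c_1,c_2$ satisfy \eqref{c} and the Assumption, and let $u_1,u_2$ be their fields.}

(i) \emph{Fix $y\in S$ and $x\in B_\omega(y)\setminus\{y\}$. If}
\begin{equation}\label{data}
|u_1(x,y,k)|=|u_2(x,y,k)|\quad\text{for all }k\in(a,b),
\end{equation}
\emph{then $u_1(x,y,k)=u_2(x,y,k)$ for all $k>0$.}

(ii) \emph{If \eqref{data} holds for all such pairs $x,y$, then $c_1=c_2$. Thus a solution of the PISP is unique.}
\medskip

Uniqueness theorems of this kind go back to \cite{KS} in one dimension and to \cite{K14} in three; see the survey \cite{Rom}. The proof in \cite{K} starts from the structure of the fundamental solution of the wave equation \cite{KR1} and from Vainberg's theorem on local energy decay \cite{V}. It divides out the zeros of $u$ in $k$, applies a phase retrieval theorem for functions without zeros, and identifies the zeros by partial fractions and a convolution identity in time. Finally, it deduces (ii) from (i) by the uniqueness theorem for the inverse kinematic problem. The later papers \cite{K17,KR2}, in which $|u-u_0|$ is measured, also rest on the decay theorem and the kinematic theorem.

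We need none of these steps. For (i), the quotient $u_1/u_2$ extends by reflection to a function holomorphic at $k=\infty$, where it equals $1$ to infinite order. The zeros never have to be examined. For (ii), we read a linear functional of $\beta$ directly from $|u|$ as $k\to0$. This uses neither (i) nor the Assumption. The required estimate for the direct problem is proved in full. Apart from textbook analysis and geometry, we quote only the unique solvability of \eqref{H}.

Several ideas are borrowed. That the delay between the direct wave and its echo fixes the phase is the idea of \cite{K14,K}; here the delay appears as exponential decay for imaginary $k$. Lemma 2.2 is the Hadamard--Babich parametrix, see \cite{Bab} and \cite[\S17.4]{Hor}, and we join it to the free kernel in the spirit of \cite{V}. The functional in (ii) is Lavrent'ev's \cite{Lav}, and its injectivity is shown with Calder\'on's exponentials \cite{Cal}. The closest work to this part is that of Kokurin. He proved uniqueness from phaseless data with sources on a segment and detectors in a plane \cite{Kok1}, and treated Lavrent'ev's equation by products of harmonic functions \cite{Kok2}. We claim no priority for the low frequency approach.

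Section 2 contains three lemmata on the direct problem. Section 3 derives Theorem 1 from them.

\section{Lemmata}

Throughout this section $y\in S$ and $x\in B_\omega(y)\setminus\{y\}$ are fixed.

\subsection{Analyticity of the function $u(x,y,k)$}

For $k\in\mathbb C$ let
\[
V_kv(\xi)=\int_\Omega u_0(\xi,w,k)\beta(w)v(w)\,dw .
\]
The operator $V_k$ is compact on $C(\overline\Omega)$ and entire in $k$. We use the following standard fact \cite[Theorems 8.3 and 8.7]{CK}: for $k>0$ the operator $I-k^2V_k$ is invertible, and \eqref{H} is equivalent to the Lippmann--Schwinger equation
\begin{equation}\label{LS}
u=u_0(\cdot,y,k)+k^2V_ku .
\end{equation}
Let $\mathcal K$ be the set of all $k\in\mathbb C$ for which $I-k^2V_k$ is invertible. For $k\in\mathcal K$ we define $u$ by \eqref{LS}, first on $\overline\Omega$ and then on $\mathbb R^3\setminus\{y\}$.

\medskip
\textbf{Lemma 2.1}. \emph{The set $\mathcal K$ is open and contains $\mathbb R$, and $u(x,y,k)$ is holomorphic on it. The values of $|u(x,y,k)|$ on $(a,b)$ determine its values on $\mathbb R$.}

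\textbf{Proof}. Invertibility is an open condition, and the inverse is holomorphic in $k$. Clearly $0\in\mathcal K$, and the case $k<0$ follows from the case $k>0$ by complex conjugation. Hence $|u|^2=u\overline u$ is real analytic on $\mathbb R$. $\square$

\subsection{Large wave numbers}

By the Assumption and the Hopf--Rinow theorem, the geodesic $\gamma(s)=\exp_z(s\zeta)$, $0\le s\le1$, from $z\in B$ to $\xi\in B$ is minimizing. It stays in $B$, since a geodesic that leaves $B$ continues as a straight ray. It is still minimizing when slightly prolonged, so $\xi$ is not conjugate to $z$. By the implicit function theorem, $\zeta$ and $\gamma$ are $C^{14}$ functions of $(s,\xi,z)$. The distance $\tau=\tau(\xi,z)$ therefore satisfies $\tau^2=c(z)|\zeta|^2\in C^{14}(B\times B)$, and
\begin{equation}\label{tau}
|\nabla\tau|^2=c,\qquad \tau\ge|\xi-z|,\qquad \tau^2=c(z)|\xi-z|^2+O(|\xi-z|^3).
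\end{equation}
Here $\nabla$, $\Delta$ and $L=\Delta+k^2c$ act in $\xi$. By the Gauss lemma, $\nabla\tau\cdot\nabla=c\,\partial_\tau$, where $\partial_\tau$ is the derivative along the geodesics issuing from $z$.

For $k\ne0$ put
\[
F_j(\tau)=\bigl(-k^{-1}\partial_k\bigr)^j\,\frac{e^{ik\tau}}{\tau}.
\]
If $j\ge1$, then $F_j$ is $k^{-j}e^{ik\tau}$ times a polynomial in $\tau$ and $1/k$. Applying $-k^{-1}\partial_k$ repeatedly to the identities $F_1'=\tau F_0$ and $F_0''+2F_0'/\tau+k^2F_0=0$ gives
\begin{equation}\label{F}
F_j'=\tau F_{j-1},\qquad F_j''+2F_j'/\tau+k^2F_j=2jF_{j-1},\qquad j\ge1 .
\end{equation}

\textbf{Lemma 2.2}. \emph{There are $U_0,\dots,U_3\in C^5(B\times B)$, independent of $k$, such that $E(\xi,z)=\sum_{j=0}^3U_jF_j(\tau)$ satisfies}
\begin{equation}\label{E}
LE=-\delta(\xi-z)+F_3\,\Delta U_3\quad\text{in }B,
\end{equation}
\emph{and $E(\xi,z)=u_0(\xi,z,k)$ for $\xi,z\in B_\omega(y)$.}

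\textbf{Proof}. By \eqref{tau}, the function $q=(\Delta(\tau^2)-6c)/(4c)\in C^{12}$ vanishes at $\xi=z$, and $\Delta\tau=2c(1+q)/\tau$. So for $\xi\ne z$ the product rule and \eqref{F} give
\[
L(U_jF_j)=F_j\,\Delta U_j+2c\,\frac{F_j'}{\tau}\,(\tau\partial_\tau+q+j)U_j,\qquad j\ge0 .
\]
The sum over $j$ telescopes to $F_3\Delta U_3$ provided that
\[
(\tau\partial_\tau+q)U_0=0,\qquad 2c\,(\tau\partial_\tau+q+j)U_j=-\Delta U_{j-1},\quad j=1,2,3 .
\]
Since $\tau\partial_\tau$ acts on a function of $\gamma(s)$ as $s\partial_s$, these equations are solved by
\begin{align*}
U_0&=\frac{\sqrt{c(z)}}{4\pi}\exp\Bigl(-\int_0^1q(\gamma(s),z)\,\frac{ds}{s}\Bigr)\in C^{11},\\
U_j&=-U_0\int_0^1s^{j-1}\,\frac{\Delta U_{j-1}}{2c\,U_0}(\gamma(s),z)\,ds\in C^{11-2j}.
\end{align*}
As $\xi\to z$, the difference $E-1/(4\pi|\xi-z|)$ is bounded and has gradient $O(|\xi-z|^{-1})$. This gives the $\delta$-function in \eqref{E}. In $B_\omega(y)$ geodesics are segments, so there $q=0$, $U_0=1/(4\pi)$ and $U_1=U_2=U_3=0$. $\square$

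\medskip
\textbf{Lemma 2.3}. \emph{There are $K,C>0$ such that, if $|k|>K$ and $\sigma=\operatorname{Im}k\ge0$, then $k\in\mathcal K$ and}
\begin{equation}\label{main}
\Bigl|\frac{u(x,y,k)}{u_0(x,y,k)}-1\Bigr|\le C\min\Bigl\{|k|^{-1},\ |k|^2e^{-(\omega-|x-y|)\sigma}\Bigr\}.
\end{equation}

\textbf{Proof}. Let $|k|\ge1$ and $\sigma\ge0$. Constants $C$ below do not depend on $k,z,w$. Place the origin at the center of $B$. Choose a concentric closed ball $D\subset B$ containing $\overline\Omega\cup B_\omega(y)$, and $\chi\in C_0^\infty(B)$ equal to $1$ near $D$. For $z\in D$ we have
\[
L(\chi E)=-\delta(\xi-z)+g,\qquad g=\chi F_3\Delta U_3+(2\nabla\chi\cdot\nabla E+E\Delta\chi).
\]
We first show that $T(z,w)=\int g(\xi,z)u_0(\xi,w,k)\,d\xi$ satisfies
\begin{equation}\label{T}
|T(z,w)|\le C|k|^{-3}e^{-\sigma|z-w|},\qquad z,w\in D .
\end{equation}
The integrand contains the factor $e^{ik\phi}$, where $\phi=\tau(\xi,z)+|\xi-w|\ge|z-w|$. The contribution of $\chi F_3\Delta U_3$ obeys \eqref{T} because $|F_3|\le C|k|^{-3}e^{-\sigma\tau}$. The rest has the form $k\int Ae^{ik\phi}d\xi$, where $A$ is uniformly bounded in $C^4$ and supported in a fixed compact subset of $B\setminus D$. For $\xi\in B\setminus D$, the geodesic from $z$ to $\xi$ ends with a straight segment starting at some $z'\in D$. Since $|z'|,|w|<|\xi|$,
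\[
\xi\cdot\nabla\phi=\xi\cdot\frac{\xi-z'}{|\xi-z'|}+\xi\cdot\frac{\xi-w}{|\xi-w|}>0,
\]
with a uniform lower bound on the support of $A$. Four integrations by parts in the radial variable $|\xi|$ gain the factor $|k|^{-4}$, and \eqref{T} follows.

Now let $\theta\in\{0,1\}$, and suppose that $v\in C(\overline\Omega)$ solves
\begin{equation}\label{v}
v=\theta u_0(\cdot,y,k)+k^2V_kv .
\end{equation}
This formula extends $v$ to a solution of $Lv=-\theta\delta(\xi-y)$ in $\mathbb R^3$. For $z\in D\setminus\{y\}$, Green's formula for $v$ and $\chi E$ gives $v(z)=\theta E(y,z)+\int gv\,d\xi$. Substituting \eqref{v} into the integral, we get
\[
v(z)-\theta E(y,z)=\theta T(z,y)+k^2\int_\Omega T(z,w)\beta(w)v(w)\,dw .
\]
Put $M=\max_{w\in\overline\Omega}e^{\sigma|w-y|}|v(w)|$. By \eqref{T} and the triangle inequality,
\begin{equation}\label{apriori}
|v(z)-\theta E(y,z)|\le C|k|^{-1}(\theta+M)\,e^{-\sigma|z-y|}.
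\end{equation}
For $z\in\overline\Omega$ we have $|E(y,z)|\le Ce^{-\sigma|z-y|}$. Thus \eqref{apriori} yields $M\le C\theta+C|k|^{-1}M$, and so $M\le C\theta$ for large $|k|$.

The case $\theta=0$ shows that $I-k^2V_k$ is injective, so $k\in\mathcal K$ by the Fredholm alternative. In the case $\theta=1$ we have $v=u$ and $M\le C$. Since $E(y,x)=u_0(x,y,k)$, inequality \eqref{apriori} at $z=x$ gives the first bound in \eqref{main}. Since $|w-y|\ge\omega$ on $\overline\Omega$, equation \eqref{v} gives $|u-u_0|\le C|k|^2Me^{-\omega\sigma}$ at $x$, and hence the second bound. $\square$

\section{Proof of Theorem 1}

By Lemma 2.1, if \eqref{data} holds for a pair $x,y$, then it holds for that pair and all $k\in\mathbb R$.

\medskip
\textbf{Proof of} (i). Let $R(k)=u_1(x,y,k)/u_2(x,y,k)$, and take $K$ large. By the first bound in \eqref{main}, $R$ is holomorphic and has no zeros on $\{|k|>K,\ \operatorname{Im}k\ge0\}$, and it tends to $1$ at infinity. Also $|R|=1$ for real $k$ in this set. Hence the Schwarz reflection
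\[
R(k)=1\big/\,\overline{R(\overline k)},\qquad \operatorname{Im}k<0,
\]
extends $R$ holomorphically to $\{|k|>K\}$, still with limit $1$ at infinity. Therefore
\[
R(k)=1+r_1k^{-1}+r_2k^{-2}+\cdots,\qquad |k|>K .
\]
Since $|x-y|<\omega$, the second bound in \eqref{main} shows that $R(i\sigma)-1$ decays exponentially as $\sigma\to+\infty$. So every $r_n$ is zero. Thus $u_1(x,y,k)=u_2(x,y,k)$ for $k>K$, and by analyticity for all real $k$. $\square$

\medskip
\textbf{Proof of} (ii). Divide \eqref{LS} by $u_0$ and let $k\to0$. This gives
\[
\frac{u(x,y,k)}{u_0(x,y,k)}=1+k^2\,\frac{|x-y|}{4\pi}\int_\Omega\frac{\beta(w)\,dw}{|x-w|\,|y-w|}+O(k^3).
\]
The coefficient of $k^2$ is real, so for real $k$ the modulus $|u/u_0|$ has the same expansion. Consequently
\[
P(x,y)=\int_\Omega\frac{(c_1-c_2)(w)\,dw}{|x-w|\,|y-w|}
\]
vanishes for $y\in S$ and $x\in B_\omega(y)\setminus\{y\}$.

Let $W$ be the unbounded component of $\mathbb R^3\setminus\overline G$, so that $\partial W\subset S$. In each variable, $P$ is harmonic outside $\overline\Omega$ and tends to zero at infinity. If $y\in\partial W$, then $P(\cdot,y)$ vanishes on the nonempty open set $W\cap B_\omega(y)$, and hence on $W$. The maximum principle in $y$ now gives $P=0$ on $W\times W$.

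Let $h_1,h_2$ be harmonic in $\mathbb R^3$, and let $\eta\in C_0^\infty(\mathbb R^3)$ equal $1$ on an open ball containing $\overline G$. The functions $\mu_j=-\Delta(\eta h_j)/(4\pi)$ are supported in $W$, and $h_j(w)=\int\mu_j(x)|x-w|^{-1}dx$ for $w\in\Omega$. Hence
\[
\int_\Omega(c_1-c_2)h_1h_2\,dw=\iint P(x,y)\mu_1(x)\mu_2(y)\,dx\,dy=0 .
\]
Given $p\in\mathbb R^3$, choose $p'\perp p$ with $|p'|=|p|$. The functions $h_{1,2}(w)=e^{(ip\pm p')\cdot w}$ are harmonic, and their product is $e^{2ip\cdot w}$. So the Fourier transform of $c_1-c_2$ vanishes, and $c_1=c_2$. $\square$

\medskip
\textbf{Remark}. \emph{If \eqref{c} holds and any two points of $\mathbb R^3$ are joined by exactly one geodesic, then $c\equiv1$.} This is an instance of the rigidity found by Green and Gulliver \cite{GG} and Croke \cite{Cr}, but the inequality $c\ge1$ allows a direct argument.

Suppose, after a translation, that $c(0)>1$, and let $\Omega\subset B_\rho(0)$. Take a unit speed geodesic $\gamma$ with $\gamma(0)=0$, and put $p_\pm=\gamma(\pm t)$. All geodesics are minimizing and $c$ is bounded, so $|p_\pm|\to\infty$ as $t\to\infty$. Since $c\ge1$ everywhere and $c>1$ near $0$, the length of $\gamma$ between $p_-$ and $p_+$ is at least $|p_-|+|p_+|+\varepsilon$, with $\varepsilon>0$ independent of large $t$. Choose $n$ orthogonal to both $p_\pm$ with $|n|=2\rho$. For large $t$ the broken line through $p_-,n,p_+$ misses $B_\rho(0)$, and its length is
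\[
\sqrt{|p_-|^2+4\rho^2}+\sqrt{|p_+|^2+4\rho^2}=|p_-|+|p_+|+o(1).
\]
This contradicts the minimality of $\gamma$.

The Remark alone proves the theorem under the literal hypothesis of \cite{K}. It is also the reason why we have proved Theorem 1 with regularity of geodesics in a ball only, where nontrivial media are allowed.

\end{document}
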